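\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Uq}{U_q{\rm sl}(2|2)^{(1)}}
\newcommand{\tR}{\check R}
\newcommand{\ot}{\otimes}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eb}{\bar e}
\newcommand{\sE}{{\sf E}}
\newcommand{\sF}{{\sf F}}
\newcommand{\sK}{{\sf K}}
\newenvironment{stm}[1]{\par\medskip{\bf #1:}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par{\it Proof:}}{\hfill$\Box$\par\medskip}
\allowdisplaybreaks

\begin{document}

\begin{flushleft}
{\bf Twists of a central extension of $\Uq$ and $R$-matrices with
independent central charges}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct explicit dynamical twists for a central extension of $\Uq$.
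They deform the $R$-matrices of arbitrary finite dimensional simple modules
into multiparameter solutions of a twisted Yang-Baxter equation. A single
twist gives Yamane's $R$-matrices with one new parameter. For symmetric or
anti-symmetric tensors of any degrees, we obtain two independent new
parameters on each tensor factor and determine exactly when an $R$-matrix
exists. In particular, the $R$-matrix of the $q$-deformed Hubbard chain is a
dynamical twist of the Perk-Schultz matrix.
\end{abstract}

\section*{{\sf I. INTRODUCTION}}

The loop superalgebra of $A(1,1)$ has an exceptionally large universal central
extension.$^{1}$ Yamane$^{2}$ used a quantization of it to construct solutions
of the twisted Yang-Baxter equation (YBE)
\begin{multline}\label{old}
(\tR(v,w;x)\ot I)(I\ot\tR(u,w;q^nx))(\tR(u,v;x)\ot I)\\
=(I\ot\tR(u,v;q^nx))(\tR(u,w;x)\ot I)(I\ot\tR(v,w;q^nx)).
\end{multline}
They act on two copies of the $n$-th symmetric or anti-symmetric tensor
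representation. There is one new parameter $x$, and at $x=0$ they reduce to
fused Perk-Schultz matrices.$^{3}$

The same central extension later appeared in the Hubbard model and the AdS/CFT
correspondence. Beisert and Koroteev$^{4}$ found the $R$-matrix of the
$q$-deformed Hubbard chain. Beisert, Galleas and Matsumoto$^{5}$ found its
quantum affine algebra and recovered the Perk-Schultz matrix as a limit.
De Leeuw, Matsumoto and Regelskis$^{6}$ computed the intertwiners for symmetric
tensors. They tested the YBE in many cases but did not prove it; fusion in the
rational case is treated in Ref.~7. A universal $R$-matrix is known for a
non-affine extension,$^{8}$ while the affine problem is reported as open in
Ref.~9.

We extend the main theorem of Ref.~2 in both the representations and the
parameters. We replace $x$ by a word $w$ with any number of complex parameters,
and the shift $x\mapsto q^nx$ by a rational map $w\mapsto w^V$ depending on a
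module $V$. The results are as follows.

(1) The $R$-matrices $\tR_{st}$ of any three finite dimensional simple modules
$V_1,V_2,V_3$ have explicit deformations $\tR_{st}(w)$ satisfying
\begin{multline}\label{ybe}
(\tR_{23}(w)\ot I)(I\ot\tR_{13}(w^{V_2}))(\tR_{12}(w)\ot I)\\
=(I\ot\tR_{12}(w^{V_3}))(\tR_{13}(w)\ot I)(I\ot\tR_{23}(w^{V_1}))
\end{multline}
(Theorem 2).

(2) On symmetric or anti-symmetric tensors, of possibly different degrees, the
words produce two independent central charges on each tensor factor. We attach
a $2\times2$ matrix polynomial $M$ to each resulting module. Apart from finitely
many ratios of spectral parameters, a nonzero intertwiner
$V_1\ot V_2\to V_2'\ot V_1'$ exists if and only if $M_1M_2=M_2'M_1'$. The
normalized intertwiners are twists of fused Perk-Schultz matrices and satisfy
the YBE (Theorem 3). When the matrices $M$ commute, this is the ordinary YBE,
and the deformed Hubbard chain is a special case.

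Several ideas come from earlier work. Our transformations of modules are
analogous to the quantum coadjoint action at roots of unity,$^{10}$ and
Theorem~3 is analogous to the construction of holonomy $R$-matrices.$^{11}$
Quantum outer derivations of the non-affine algebra occur in Ref.~8. Shifted
cocycles go back to Babelon,$^{12}$ and twists quadratic in odd generators occur
in Ref.~13. Refactorization of matrix polynomials is a known source of
Yang-Baxter maps.$^{14}$

Section II constructs the twists, Section III proves (1), and Section IV proves
(2). The Appendix makes the comparison with Refs.~2 and 4.

\section*{{\sf II. A CENTRAL EXTENSION OF $\Uq$ AND ITS TWISTS}}

Let $q\in\C^\times$ be not a root of unity, and put $h=q-q^{-1}$. Modules are
$\Z_2$-graded, homomorphisms are even, tensor products obey the sign rule, and
$[\,,]$ is the supercommutator. We use the Dynkin diagram with four odd nodes.
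For $i\in\Z/4\Z$ put $A_{i,i+1}=A_{i+1,i}=(-1)^i$ and $A_{ii}=A_{i,i+2}=0$.
Then $A_{i+2,j}=-A_{ij}$. Put
$$
S(y;z,t)=yzyt-ytyz+zyty-tyzy+(q+q^{-1})yzty.
$$
Let $U$ be the superalgebra with odd generators $E_i,F_i$, commuting invertible
even generators $K_i,L_i$, and relations
\begin{gather}
K_iE_jK_i^{-1}=L_i^{-1}E_jL_i=q^{A_{ij}}E_j,\qquad
K_iF_jK_i^{-1}=L_i^{-1}F_jL_i=q^{-A_{ij}}F_j,\label{r1}\\
[E_i,F_j]=\delta_{ij}(K_i-L_i),\label{r2}\\
E_i^2=0,\qquad P_i:=[E_i,E_{i+2}]\ \text{is central},\label{r3}\\
S(E_i;E_{i-1},E_{i+1})=0.\label{r4}
\end{gather}
The elements $C_i:=K_iK_{i+2}$ are central too. Let $K_i$ and $L_i$ be
group-like, and put
$$
\Delta(E_i)=E_i\ot1+K_i\ot E_i,\qquad \Delta(F_i)=F_i\ot L_i+1\ot F_i.
$$

{\it Remark:} The algebra $\Uq$ of this diagram$^{15}$ is a quotient of $U$ in
which $L_i=K_i^{-1}$ and $P_i=0$. It is related to the algebra of the other
diagram by an odd reflection twist.$^{16}$ We impose no relations among the
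$F_i$ because the proofs use none.

\medskip
For the rest of this section fix $i$, let $j=i\pm1$, and write
\begin{gather*}
a=E_i,\quad b=E_{i+2},\quad K=K_{i+2},\quad P=P_i,\quad C=C_i,\quad B=aK\ot b,\\
e=E_j,\quad f=E_{j+2},\quad r=q^{A_{ij}}.
\end{gather*}
For an odd element $y$ put
$$
\al(y)=ay+rya,\qquad \be(y)=by+ryb,\qquad
Dy=D_iy=\frac{r\al(y)b-b\al(y)}{r^2-1}.
$$
On $f$, and on other elements of the same weight as $f$, these maps are taken
with $r^{-1}$ in place of $r$. From $a^2=b^2=0$ and $ab+ba=P$ we get
\begin{equation}\label{ab}
\al(Dy)=P\al(y),\qquad \be(Dy)=0,\qquad (r^2-1)(Dy-Py)=a\be(y)-r\be(y)a.
\end{equation}
Expanding and using only (\ref{r3}), we get
\begin{equation}\label{serre}
\begin{gathered}
(r-r^{-1})[e,De]=S(e;a,b),\\
[\al(e),\al(f)]=S(a;e,f),\qquad [\be(e),\be(f)]=S(b;e,f).
\end{gathered}
\end{equation}
Each of these $S$ changes sign when its last two arguments are exchanged. Hence
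(\ref{r4}) says that the three brackets vanish. For $y\in\C e+\C De$ we have
\begin{equation}\label{By}
[B,y\ot1]=-r^{-1}\al(y)K\ot b,\qquad [B,K_j\ot y]=aKK_j\ot\be(y).
\end{equation}

\begin{stm}{Lemma 1}
The map $\Delta$ is a comultiplication of $U$. We have
$\Delta(P)=P\ot1+C\ot P$ and
\begin{equation}\label{dD}
\Delta(De)=De\ot1+CK_j\ot De+PK_j\ot e-[B,\Delta(e)].
\end{equation}
\end{stm}

\begin{pf}
The formula for $\Delta(P)$ and the compatibility with (\ref{r1})--(\ref{r3})
are immediate. Next,
$$
\Delta(\al(e))=\al(e)\ot1+K_iK_j\ot\al(e)+(1-r^2)aK_j\ot e.
$$
The contributions of these three terms to $\Delta(De)$ are, in order,
$$
De\ot1+r^{-1}\al(e)K\ot b,\qquad CK_j\ot De,\qquad PK_j\ot e-aKK_j\ot\be(e).
$$
With (\ref{By}) this gives (\ref{dD}), without use of (\ref{r4}). Since
$\Delta(e)^2=0$, it follows that
$\Delta([e,De])=[e,De]\ot1+CK_j^2\ot[e,De]$. So $\Delta$ respects (\ref{r4}).
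\end{pf}

Let $V$ be a module on which $P$ and $C$ act by scalars $P_V$ and $C_V$. For
$x\in\C$ with $\tau:=1+xP_V\ne0$, define the following operators on $V$, where
$j=i\pm1$:
\begin{equation}\label{theta}
\begin{aligned}
E_i'&=\tau^{-1}E_i,& E_{i+2}'&=E_{i+2},& E_j'&=E_j+xDE_j,\\
F_i'&=F_i-xbL_i,& F_{i+2}'&=F_{i+2}-x\tau^{-1}aK,& F_j'&=F_j,\\
K_i'&=\tau^{-1}K_i,& K_{i+2}'&=\tau^{-1}K_{i+2},& K_j'&=\tau K_j.
\end{aligned}
\end{equation}
The operators $L_0,\dots,L_3$ are left unchanged.

\begin{stm}{Lemma 2}
The operators (\ref{theta}) define a $U$-module $\theta_xV$. The images of $U$
in ${\rm End}(V)$ under the old and new actions coincide.
\end{stm}

\begin{pf}
Put $e'=E_j'$, $f'=E_{j+2}'$, $X=\al(e)$, $Y=\al(f)$, $\bar X=\be(e)$ and
$\bar Y=\be(f)$. By (\ref{ab}),
\begin{equation}\label{prime}
\al(e')=\tau X,\qquad \be(e')=\bar X,\qquad De'=\tau De.
\end{equation}
Hence $e=e'-x\tau^{-1}De'$, and the second assertion follows. The relations
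(\ref{r1}) are clear.

The relations (\ref{r2}) for $E_i'$ and $E_{i+2}'$ follow at once from
$[a,b]=P$. For $e'$, note that $X$ commutes with $F_{i+2}$ and $F_{j+2}$, that
$[X,F_j]=(1-r^2)aK_j$, and that $[X,F_i]=(r^{-1}-r)eL_i$. Therefore
\begin{gather*}
[De,F_j]=PK_j,\qquad [De,F_{j+2}]=0,\\
[De,F_i]=r^{-1}\bar XL_i=[e',bL_i],\qquad
[De,F_{i+2}]=r^{-1}XK=\tau^{-1}[e',aK].
\end{gather*}
This proves (\ref{r2}).

For (\ref{r3}) we use the identity, valid for all scalars $s,t$,
\begin{equation}\label{leib}
cyz-st\,yzc=(cy+syc)z-sy(cz+tzc).
\end{equation}
Take $c=a$ and $s=t=r$. Then $e^2=0$ gives $Xe=reX$, and $[e,De]=0$ gives
$X(De)=r(De)X$. Also $b(De)=-r(De)b$ by (\ref{ab}). Thus
$$
(rXb-bX)De=-r^2De\,(rXb-bX),
$$
that is, $(1+r^2)(De)^2=0$. Hence $(De)^2=0$ and $e'^2=0$. Likewise $f'^2=0$.

We next show that $Z:=[e',f']$ commutes with all the new operators. It commutes
with $e'$ and $f'$ because their squares vanish, and with the operators of types
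$K',L,F'$ by (\ref{r1}) and (\ref{r2}). It remains to treat $a$ and $b$. Put
$\phi_X(y)=Xy-r^{-1}yX$ and $\psi_Y(y)=Yy-ryY$. By (\ref{serre}), $\phi_X$
commutes with $\psi_Y$, and $\phi_{\bar X}$ commutes with $\psi_{\bar Y}$. With
$d=r-r^{-1}$, the definition of $D$ and (\ref{ab}) give
$$
d\,De=\phi_X(b)=dPe-\phi_{\bar X}(a),\qquad
d\,Df=-\psi_Y(b)=dPf+\psi_{\bar Y}(a).
$$
By (\ref{leib}) and (\ref{prime}),
\begin{align*}
\tau^{-1}[a,Z]&=\phi_X(f')+\psi_Y(e')
=[a,P_j]+xd^{-1}(\psi_Y\phi_X-\phi_X\psi_Y)(b)=0,\\
[b,Z]&=\phi_{\bar X}(f')+\psi_{\bar Y}(e')
=\tau[b,P_j]+xd^{-1}(\phi_{\bar X}\psi_{\bar Y}-\psi_{\bar Y}\phi_{\bar X})(a)=0.
\end{align*}
Since $[E_i',E_{i+2}']=\tau^{-1}P$, this proves (\ref{r3}).

Now (\ref{serre}) applies to the new operators. By (\ref{prime}) its three
brackets become $[e',De]$, $[X,Y]$ and $[\bar X,\bar Y]$. All three vanish,
which proves (\ref{r4}).
\end{pf}

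Define the shift and the twist by
\begin{equation}\label{J}
x^V=\frac{xC_V}{1+xP_V},\qquad
J_{V,W}(x)=1+\frac{x}{1+xP_V}\,E_iK_{i+2}\ot E_{i+2}\in{\rm End}(V\ot W).
\end{equation}

\begin{stm}{Theorem 1}
Let $P$ and $C$ act by scalars on $V$ and $W$, and assume that $1+xP_V$ and
$1+x^VP_W$ are nonzero. Then
$$
J_{V,W}(x):\theta_x(V\ot W)\longrightarrow\theta_xV\ot\theta_{x^V}W
$$
is an isomorphism of $U$-modules. Moreover $x^{V\ot W}=(x^V)^W$, and for every
module $Z$,
\begin{equation}\label{coc}
(J_{V,W}(x)\ot I)\,J_{V\ot W,Z}(x)=(I\ot J_{W,Z}(x^V))\,J_{V,W\ot Z}(x).
\end{equation}
\end{stm}

\begin{pf}
Put $y=x^V$, $\tau_1=1+xP_V$, $\tau_2=1+yP_W$ and $t=x/\tau_1$. Then $y=tC_V$
and $J^{\pm1}=1\pm tB$. Lemma~1 gives $1+xP_{V\ot W}=\tau_1\tau_2$. This proves
the formula for the shift and the intertwining property for the group-like
generators.

Let $G$ be a sum of tensors, each having one factor that is a monomial in
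group-like generators. Then $BGB=0$, because $a^2=b^2=0$. Hence
$J^{\pm1}GJ^{\mp1}=G\pm t[B,G]$. We have
\begin{gather*}
[B,\Delta(a)]=Ca\ot P,\qquad [B,\Delta(b)]=-PK\ot b,\qquad [B,\Delta(F_j)]=0,\\
[B,\Delta(F_i)]=(KL_i-C)\ot bL_i,\qquad [B,\Delta(F_{i+2})]=aK\ot(K-L_{i+2}).
\end{gather*}
Thus $J$ commutes with $\Delta(F_j)$, and
\begin{gather*}
J\Delta(a)J^{-1}=\tau_2\,a\ot1+K_i\ot a,\qquad
J\Delta(b)J^{-1}=b\ot1+\tau_1^{-1}K\ot b,\\
J\Delta(F_i-xbL_i)J^{-1}=(F_i-xbL_i)\ot L_i+1\ot(F_i-ybL_i),\\
J\Delta\Bigl(F_{i+2}-\frac{x\,aK}{\tau_1\tau_2}\Bigr)J^{-1}
=\Bigl(F_{i+2}-\frac{x\,aK}{\tau_1}\Bigr)\ot L_{i+2}
+1\ot\Bigl(F_{i+2}-\frac{y\,aK}{\tau_2}\Bigr).
\end{gather*}
These are the required identities for all generators except $e$. On the target,
$e$ acts by
$$
G=(e+xDe)\ot1+\tau_1K_j\ot(e+yDe)=\Delta(e+xDe)+x[B,\Delta(e)],
$$
by (\ref{dD}). By (\ref{By}) and (\ref{prime}), $[B,G]=\tau_1[B,\Delta(e)]$.
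Hence $J^{-1}GJ=\Delta(e+xDe)$, as required.

For (\ref{coc}), put $B_{12}=B\ot1$, $B_{23}=1\ot B$, $B_{13}=aK\ot K\ot b$ and
$t'=y/\tau_2$. By the formula for $J\Delta(a)J^{-1}$, the left side is
$(1+tB_{13}+t'B_{23})(1+tB_{12})$. The right side is
$(1+t'B_{23})(1+tB_{12}+tB_{13})$. They agree because
$B_{13}B_{12}=B_{23}B_{13}=0$.
\end{pf}

\section*{{\sf III. $R$-MATRICES FOR ARBITRARY REPRESENTATIONS}}

A {\it letter} is a pair $(i,x)$ with $i\in\Z/4\Z$ and $x\in\C$. Using the
constructions of Section II for the index $i$, it acts on tuples of modules by
$$
(V_1,V_2,V_3,\dots)\longmapsto
(\theta_xV_1,\ \theta_{x^{V_1}}V_2,\ \theta_{x^{V_1\ot V_2}}V_3,\dots).
$$
A {\it word} $w=(i_1,x_1)\cdots(i_\ell,x_\ell)$ acts letter by letter, starting
from the left. We say that $w$ is {\it defined} on a tuple if, at every step and
on every factor, $P_i$ and $C_i$ are scalars and $\tau\ne0$.

For finite dimensional simple modules the first condition is automatic, by
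Lemma~2 and Schur's lemma. The numbers $\tau$ are rational in
$x_1,\dots,x_\ell$ and equal $1$ at the origin. So, for fixed indices, $w$ is
defined on a dense Zariski open subset of $\C^\ell$.

We write $w(V,W)=(wV,w^VW)$. Here $w^V$ has the same indices as $w$, and its
parameters are the successive shifts (\ref{J}). Let $J_{V,W}(w)=J_\ell\cdots J_1$,
where $J_s$ is the twist of the $s$-th letter on the pair reached after $s-1$
steps. By Theorem~1 it is an isomorphism $w(V\ot W)\to wV\ot w^VW$. For a nonzero
homomorphism $\tR:V\ot W\to V'\ot W'$ put
\begin{equation}\label{Rw}
\tR(w)=J_{V',W'}(w)\,\tR\,J_{V,W}(w)^{-1}.
\end{equation}
This is a homomorphism $wV\ot w^VW\to wV'\ot w^{V'}W'$. It is rational in the
parameters of $w$ and equals $\tR$ when they vanish.

\begin{stm}{Theorem 2}
Let $\tR_{st}:V_s\ot V_t\to V_t\ot V_s$ $(1\le s<t\le3)$ be nonzero
homomorphisms of $U$-modules satisfying the ordinary YBE. Then (\ref{ybe}) holds
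for every word $w$ defined on the six orderings of $(V_1,V_2,V_3)$. In
particular, for finite dimensional simple modules it holds as an identity of
rational functions, for every sequence of indices.
\end{stm}

\begin{pf}
For one letter, let $J_{V,W,Z}$ be the common value of the two sides of
(\ref{coc}). For a word, let $J_{V,W,Z}(w)$ be the product of these operators
over its letters. We claim that every nonzero homomorphism
$\tR:V\ot W\to V'\ot W'$ satisfies
\begin{equation}\label{nat}
\begin{aligned}
J_{V',W',Z}(w)\,(\tR\ot I)&=(\tR(w)\ot I)\,J_{V,W,Z}(w),\\
J_{Z,V',W'}(w)\,(I\ot\tR)&=(I\ot\tR(w^Z))\,J_{Z,V,W}(w).
\end{aligned}
\end{equation}
By induction it suffices to treat one letter. Since $\tR\ne0$, the scalars $P$
and $C$ are the same on $V\ot W$ and $V'\ot W'$. Hence $J_{V\ot W,Z}(x)$ and
$J_{V'\ot W',Z}(x)$ come from the same element of $U\ot U$, and $\tR\ot I$
intertwines them. The left side of (\ref{coc}) now gives the first identity.
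Similarly $I\ot\tR$ intertwines $J_{Z,V\ot W}(x)$ and $J_{Z,V'\ot W'}(x)$, and
the right side of (\ref{coc}) gives the second.

Multiply the ordinary YBE by $J_{V_3,V_2,V_1}(w)$ on the left and by
$J_{V_1,V_2,V_3}(w)^{-1}$ on the right. By (\ref{nat}) the result is (\ref{ybe}).
\end{pf}

For modules of $\Uq$ and one letter, we get $\tR(x)=(1+xB)\tR(1-xB)$ and
$x^V=C_Vx$. This already extends (\ref{old}) to all simple modules. From the
second letter on, $P$ need not vanish and the shift is nonlinear.

\section*{{\sf IV. $R$-MATRICES FOR THE (ANTI-)SYMMETRIC TENSORS}}

We treat the symmetric tensors. The substitution $i\mapsto i+1$,
$q\mapsto q^{-1}$ preserves the presentation of $U$ and turns everything below
into the corresponding statement for the anti-symmetric tensors.

For $j\in\Z/4\Z$ let $c_j^\dagger,c_j$ be $q$-oscillators with number operators
$N_j$, bosonic for even $j$ and fermionic for odd $j$. Different oscillators
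supercommute, and
$$
c_j^\dagger c_j=[N_j]_q,\qquad c_jc_j^\dagger=[1+(-1)^jN_j]_q,\qquad
[N]_q=(q^N-q^{-N})/h.
$$
Fix $n\ge1$ and put $p=q^n$. We work on the $4n$-dimensional subspace
$\sum N_j=n$ of the Fock space, with the distinguished vector
$v=(c_0^\dagger)^n|0\rangle$. Put
\begin{gather*}
k_j=q^{(-1)^j(N_j+N_{j+1})},\qquad e_j=c_j^\dagger c_{j+1},\\
\eb_0=c_3^\dagger c_2k_2,\quad \eb_1=c_0^\dagger c_3k_1,\quad
\eb_2=c_1^\dagger c_0k_2,\quad \eb_3=c_2^\dagger c_1k_1.
\end{gather*}
Note that $k_0k_2=p$ and $k_1k_3=p^{-1}$. Let $u,\la\in\C^\times$, and let
$\xi,\eta\in\C^2$ be column vectors for which
$$
\om_1=p\xi_2\eta_1-p^{-1}\xi_1\eta_2,\qquad \om_2=\xi_2\eta_1-\xi_1\eta_2
$$
are nonzero. Put $\rho=\om_2/\om_1$. Define $V=V(n,u,\la;\xi,\eta)$ by
\begin{equation}\label{fam}
\begin{aligned}
E_0&=\xi_2e_0-p^{-1}\eta_2\eb_0,&
F_0&=h(\la\om_2)^{-1}(\eta_1\eb_2-\xi_1e_2)k_2^{-1},\\
E_1&=h\om_1^{-1}(p\eta_1e_1+\xi_1\eb_1),&
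F_1&=-\la(\eta_2e_3+\xi_2\eb_3)k_1^{-1},\\
E_2&=hu\om_2^{-1}(\xi_2e_2-\eta_2\eb_2),&
F_2&=(\la u)^{-1}(\eta_1\eb_0-p^{-1}\xi_1e_0)k_2^{-1},\\
E_3&=\eta_1e_3+\xi_1\eb_3,&
F_3&=-h\la\om_1^{-1}(\eta_2e_1+p\xi_2\eb_1)k_1^{-1},\\
K_j&=(\la p\rho)^{\pm1}k_j,& L_j&=\la^{\pm1}k_j^{-1},
\end{aligned}
\end{equation}
with the upper signs for odd $j$ and the lower signs for even $j$. (Ref.~6 uses
an oscillator ansatz of this kind for the other Dynkin diagram.)

We call $(n,u,\la)$ the {\it label} of $V$. We call $V$ {\it standard} if
$\xi=(0,1)^t$ and $\eta=(1,0)^t$. A standard $V$ is the usual symmetric tensor
module with spectral parameter $u$, tensored with a one dimensional module.
Lemma~4 will show that every $V$ is a $U$-module. Until then, letters act on the
operators (\ref{fam}) simply by the formulas (\ref{theta}) and (\ref{J}).

Replacing $\xi,\eta$ by $s\xi,t\eta$ amounts to conjugation by $s^{-N_1}t^{N_3}$,
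which fixes $v$. We identify modules related in this way. So the two new
parameters are the lines $\C\xi$ and $\C\eta$.

Let $M_V(\zeta)$ be the matrix of the form
\begin{equation}\label{M}
M_V(\zeta)=\begin{pmatrix}\la^2p+m_{11}\zeta&m_{12}\zeta\\
m_{21}&1+m_{22}\zeta\end{pmatrix}
\end{equation}
whose columns lie in $\C\xi$ at $\zeta=up$ and in $\C\eta$ at $\zeta=u/p$. The
linear systems for the two columns have determinants proportional to $\om_1$ and
$\om_2$, so $M_V$ exists and is unique. Its determinant is
$\la^2p\,(1-\zeta/(up))(1-p\zeta/u)$. Let $\sigma^+$ and $\sigma^-$ be the upper
and lower $2\times2$ matrix units, and put
$$
g_1(x)=1+x\sigma^-,\qquad g_2(x)=1+x\zeta\sigma^+.
$$
From now on all letters have index $1$ or $2$.

\begin{stm}{Lemma 3}
On $V$ we have
\begin{equation}\label{PC}
P_1=(p-p^{-1})\frac{\xi_1\eta_1}{\om_1},\qquad
P_2=-u(p-p^{-1})\frac{\xi_2\eta_2}{\om_2},\qquad
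C_1=C_2^{-1}=\la^2p\rho^2.
\end{equation}
The letter $(i,x)$ preserves the label and replaces $\xi$ and $\eta$ by
$g_i(x)|_{\zeta=up}\,\xi$ and $g_i(x)|_{\zeta=u/p}\,\eta$. Moreover
\begin{equation}\label{dress}
M_{\theta_xV}=g_i(x)\,M_V\,g_i(x^V)^{-1}.
\end{equation}
\end{stm}

\begin{pf}
Let $y_j=s_je_j+t_j\eb_j$ with arbitrary scalars $s_j,t_j$. The identities
$[N+1]_q-q^{\pm1}[N]_q=q^{\mp N}$ give
\begin{align*}
h[y_1,y_3]&=s_1t_3(1-k_1^2)+t_1s_3(pk_1^2-p^{-1}),\\
h[y_2,y_0]&=s_2t_0(k_2^2-1)+t_2s_0(p-p^{-1}k_2^2),\\
y_1y_0+qy_0y_1&=(s_1s_0+t_1t_0)\,c_0^\dagger c_2\,q^{1-N_1},\\
y_1y_2+q^{-1}y_2y_1&=(s_1s_2+p^{-1}t_1t_2)\,c_1^\dagger c_3\,q^{N_2},\\
y_2y_1+q^{-1}y_1y_2&=(s_1s_2+pt_1t_2)\,c_1^\dagger c_3\,q^{-N_2-1},\\
y_2y_3+qy_3y_2&=(s_2s_3+t_2t_3)\,c_2^\dagger c_0\,q^{N_3}.
\end{align*}
The first two lines give $P_1$ and $P_2$; the value of $C_i$ is clear. The last
four lines are the elements $\al(y_j)$ for $E_j=y_j$. One more $q$-commutator
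gives
\begin{align*}
hD_1y_0&=(s_1s_0+t_1t_0)(t_3e_0-p^{-1}s_3\eb_0),\\
hD_1y_2&=(s_1s_2+p^{-1}t_1t_2)(t_3e_2-s_3\eb_2),\\
hD_2y_1&=(s_1s_2+pt_1t_2)(s_0\eb_1-t_0e_1),\\
hD_2y_3&=(s_2s_3+t_2t_3)(ps_0\eb_3-t_0e_3).
\end{align*}
For the coefficients in (\ref{fam}), the four scalar factors on the right are
$h$, $h^2u/\om_2$, $h^2up/\om_1$ and $hu$. The stated substitution for $\xi,\eta$
multiplies $\om_i$ by $\tau=1+xP_i$ and fixes the other $\om$. These facts show
that it agrees with (\ref{theta}) on all generators except $F_{i+2}$. For
$F_{i+2}$ the agreement reduces to
\begin{align*}
P_1\eta_2+p\rho\eta_1&=\eta_1,& P_1\xi_2+p^{-1}\rho\xi_1&=\xi_1&&(i=1),\\
P_2\eta_1+u\rho^{-1}\eta_2&=up^{-1}\eta_2,& P_2\xi_1+u\rho^{-1}\xi_2&=up\xi_2&&(i=2),
\end{align*}
which follow from (\ref{PC}).

Solving the linear systems for (\ref{M}), we find
\begin{equation}\label{m}
m_{22}=-1/(\rho u),\quad m_{11}=C_1m_{22},\quad m_{12}=P_1m_{22},\quad
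m_{21}=P_2m_{11}.
\end{equation}
Thus $x^V=xm_{11}/(m_{22}+xm_{12})$ for $i=1$, and
$x^V=xm_{22}/(m_{11}+xm_{21})$ for $i=2$. With these values, the right side of
(\ref{dress}) is again of the form (\ref{M}). Its columns at $\zeta=up^{\pm1}$
lie in the new lines, so (\ref{dress}) follows from uniqueness.
\end{pf}

By (\ref{PC}), the central charges $P_1$ and $P_2$ are independent functions of
the two lines.

Fix labels $(n_s,u_s,\la_s)$, $1\le s\le m$, such that the $2m$ numbers
$u_sq^{\pm n_s}$ are distinct. Consider a tuple of modules (\ref{fam}) carrying
these labels in some order. The ordered product of their matrices $M$ has rank
one at each of the $2m$ numbers. Let $\Phi\in(\mathbb P^1)^{2m}$ be the
collection of its images there.

\begin{stm}{Lemma 4}
(a) A tuple is determined by $\Phi$ and the order of its labels.

(b) Given finitely many tuples with the same $\Phi$, there is one word that
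produces each of them from the standard tuple with the same order of labels.
In particular, (\ref{fam}) always defines a $U$-module.
\end{stm}

\begin{pf}
(a) At a zero of $\det M_s$, the image of $M_1\cdots M_m$ is obtained by applying
the invertible matrix $M_1\cdots M_{s-1}$ to the corresponding line of the $s$-th
module. So the modules are determined one after another.

(b) Put $g(w)=g_{i_\ell}(x_\ell)\cdots g_{i_1}(x_1)$. By (\ref{dress}), a word
acts on $\Phi$ through the values of $g(w)$ at the $2m$ points. These values
form an element of $G=SL_2(\C)^{2m}$.

A subgroup generated by closed connected subgroups is closed and connected, and
is a finite product of them (Ref.~17, Proposition 7.5). Apply this to the images
of $g_1$ and $g_2$ in $G$. The Lie algebra of the subgroup they generate contains
the values of $\sigma^-$ and $\zeta\sigma^+$, hence those of $\zeta^k\sigma^\pm$
for all $k\ge1$. The $2m$ points are distinct and nonzero, so by interpolation
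the subgroup is $G$. Thus, for a suitable sequence of indices, the map
$\C^\ell\to G$ is surjective.

All standard tuples have the same $\Phi$, say $\Phi^0$, since their matrices are
diagonal. Among words with the chosen indices, those defined on all the tuples
in question form a dense open subset of $\C^\ell$. The group $G$ is transitive on
$(\mathbb P^1)^{2m}$. Hence, as $w$ runs through this subset, both $g(w)\Phi^0$
and $g(w)\Phi$ sweep out dense constructible sets. These sets meet, so
$g(w_1)\Phi^0=g(w_2)\Phi$ for some $w_1,w_2$. By (a), $w_1$ applied to the
standard tuples and $w_2$ applied to the given tuples give the same results.

On $\theta_xV$ the values of $P$ and $C$ are $P_V/\tau$ and $C_V/\tau^2$. So the
letter $(i,-x)$ is defined there, has shift $-x^V$, and undoes $(i,x)$. The
required word is $w_1$ followed by the inverse of $w_2$. The last assertion
follows from the case $m=1$ and Lemma~2.
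\end{pf}

We recall two classical facts about standard modules with $\la=1$ (Refs.~3 and
18; see also Ref.~19). First, for $n=n'=1$ and $u/u'\ne q^{\pm2}$, the
Perk-Schultz matrix, normalized to fix $v\ot v$, is an isomorphism
$V\ot V'\to V'\ot V$. It satisfies the YBE and conserves the total of each $N_j$.
Second, the module with label $(n,u,1)$ is the submodule of $q$-symmetric tensors
in the product of the $n$ vector modules with spectral parameters
$uq^{1-n},uq^{3-n},\dots,uq^{n-1}$, and $v$ corresponds to $v^{\ot n}$.

\begin{stm}{Lemma 5}
There are finite sets $\Sigma_{n,n'}\subset\C^\times$, containing the numbers
$q^{\pm n\pm n'}$, with the following property. If $V,V'$ are standard and
$u/u'\notin\Sigma_{n,n'}$, then $v\ot v$ generates $V\ot V'$, and there is an
isomorphism $\tR^0:V\ot V'\to V'\ot V$ fixing $v\ot v$. These isomorphisms
satisfy the ordinary YBE.
\end{stm}

\begin{pf}
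Let $\la=\la'=1$, $u=s^4$ and $u'=t^4$. After a diagonal change of basis, every
$E_j$ on $V$ is $s$ times a fixed operator and every $F_j$ is $s^{-1}$ times a
fixed operator. The same holds on $V'$ with $t$. Then $s^{-1}\Delta(E_j)$ and
$t\Delta(F_j)$ are polynomial in $t/s$. At $t/s=0$ they are nonzero multiples of
$c_j^\dagger c_{j+1}\ot1$ and $1\ot c_{j+1}^\dagger c_j$. By moving particles one
at a time, these operators produce every basis vector from $v\ot v$. So $v\ot v$
generates $V\ot V'$, and also $V'\ot V$, for all but finitely many $u/u'$.

The product of $nn'$ Perk-Schultz matrices that exchanges the two groups of
vector modules is defined and invertible for all but finitely many $u/u'$. It
fixes $v\ot v$, so it maps $V\ot V'$ onto $V'\ot V$. Its restriction $\tR^0$
inherits the YBE.

For general $\la,\la'$ put $\nu=N_1+N_3$. Conjugation by $I\ot\la^{-\nu}$ carries
each generator on $V\ot V'$ to its value for $\la=\la'=1$, up to a scalar
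depending only on $\la\la'$. So we take
$(I\ot\la'^{\,\nu})\tR^0(I\ot\la^{-\nu})$. The YBE persists because $\tR^0$
conserves the total of $\nu$.
\end{pf}

\begin{stm}{Theorem 3}
Let $V_s$ and $V_s'$ be modules (\ref{fam}) with the same label
$(n_s,u_s,\la_s)$, and let $M_s$ and $M_s'$ be their matrices. Assume that
$u_s/u_t\notin\Sigma_{n_s,n_t}$ for $s<t$.

(a) A nonzero homomorphism $V_1\ot V_2\to V_2'\ot V_1'$ exists if and only if
\begin{equation}\label{refac}
M_1(\zeta)M_2(\zeta)=M_2'(\zeta)M_1'(\zeta).
\end{equation}
Given $V_1$ and $V_2$, at most one pair $(V_2',V_1')$ satisfies (\ref{refac}).
Such a pair exists when the four lines of $V_1,V_2$ are generic.

(b) If (\ref{refac}) holds, exactly one homomorphism $\tR$ fixes $v\ot v$. It is
an isomorphism, and $\tR=\tR^0(w)$ for some word $w$.

(c) On $V_1\ot V_2\ot V_3$ we have
$$
(\tR_{23}\ot I)(I\ot\tR_{13})(\tR_{12}\ot I)
=(I\ot\tR_{12})(\tR_{13}\ot I)(I\ot\tR_{23})
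$$
whenever the six refactorizations involved exist. Here each factor is the map of
(b) for the two modules on which it acts.
\end{stm}

\begin{pf}
Equation (\ref{refac}) implies that the two pairs have the same $\Phi$. Assume
only this. By Lemma~4(b), one word $w$ produces both pairs from the standard
ones. Then $\tR^0(w)$ is an isomorphism $V_1\ot V_2\to V_2'\ot V_1'$. In every
module (\ref{fam}) we have $E_1v=E_0v=0$. So the twists of index $1$ and $2$ fix
$v\ot v$, and hence $\tR^0(w)$ does. By Lemmas~2 and 5 and Theorem~1, $v\ot v$
generates $V_1\ot V_2$. This proves (b) and the sufficiency in (a).

Conversely, suppose that a nonzero homomorphism exists. Put
$X=M_1M_2(M_2'M_1')^{-1}$. By (\ref{m}) each matrix (\ref{M}) has an invertible
leading coefficient, so $X$ is bounded as $\zeta\to\infty$. Apply a word defined
on both pairs. By (\ref{Rw}) a nonzero homomorphism exists at every step, so the
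two tensor products give the same shifts. By (\ref{dress}), $X$ is replaced by
$g(w)Xg(w)^{-1}$, which is therefore bounded too. Boundedness is a closed
condition on the parameters, so it holds for all words.

The span of the matrices $g(w)Xg(w)^{-1}$ is stable under commutators with
$\sigma^-$ and $\zeta\sigma^+$, hence with $\zeta^k\sigma^\pm$ for all $k\ge1$.
So $\zeta^k[\sigma^\pm,X]$ is bounded for all $k$, and $X$ is a scalar matrix.
Since $\det X=1$ and $X(0)$ is unipotent, $X=1$. This proves the necessity.

The pair $(V_2',V_1')$ is unique by Lemma~4(a). To construct it, apply $M_1$ to
the lines of $V_2$ and then $M_2'^{-1}$ to the lines of $V_1$, each at the
corresponding value of $\zeta$. The conditions $\om_1\om_2\ne0$ for the new lines
hold at the standard pair, hence generically. The two pairs then have the same
$\Phi$, so by the above they satisfy (\ref{refac}).

In (c), all the triples that occur have the same product of matrices, hence the
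same $\Phi$. By Lemma~4(a), the two sides have the same target. By Lemma~4(b),
one word $w$ produces all six triples from the standard ones. Apply Theorem~2 to
$\tR^0$ and $w$. Each of the six matrices in (\ref{ybe}) is a homomorphism fixing
$v\ot v$, so by (b) it is the corresponding $\tR$.
\end{pf}

\begin{stm}{Corollary}
Under the same assumption on the labels, $V_1\ot V_2\cong V_2\ot V_1$ if and only
if $M_1(\zeta)$ and $M_2(\zeta)$ commute. If $M_1,M_2,M_3$ commute pairwise, the
three normalized intertwiners satisfy the ordinary YBE, for all $n_1,n_2,n_3$.
\end{stm}

For example, fix $\gamma_1,\gamma_2,\gamma_3\in\C^\times$, and impose on the four
continuous parameters of each module the three equations
\begin{equation}\label{hub}
m_{12}=\gamma_1(m_{11}-m_{22}),\quad m_{21}=\gamma_2(\la^2p-1),\quad
m_{11}-m_{22}=\gamma_3(\la^2p-1).
\end{equation}
Then
$$
M_V=(1+m_{22}\zeta)I+(\la^2p-1)
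\begin{pmatrix}1+\gamma_3\zeta&\gamma_1\gamma_3\zeta\\ \gamma_2&0\end{pmatrix},
$$
so all these matrices commute.

\medskip
{\it Remark:} Theorem~2 applies to all finite dimensional simple modules that have
$R$-matrices, but we have determined the modules reached by words only for the
(anti-)symmetric tensors. We do not prove that every pair of simple $U$-modules
has an $R$-matrix. Also, the word in Theorem~3(b) depends on the modules, so we do
not obtain a universal $R$-matrix for the algebra of Ref.~5.

\section*{{\sf APPENDIX: TWO KNOWN SPECIAL CASES}}

The comparisons below are not used in the proofs above. Both involve an odd
reflection twist.$^{16}$

(1) Write $\sE_i,\sF_i,\sK_i$ for the generators of Ref.~2, and conjugate the
comultiplication given there by $T=1+h\sF_2\ot\sE_2$. On the representations
considered there, the result is our $\Delta$ for the elements $L_i=K_i^{-1}$ and
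\begin{align*}
K_0&=\sK_2\sK_3,& E_0&=(\sF_2\sF_3-q^{-1}\sF_3\sF_2)K_0,&
F_0&=hL_0(q\sE_2\sE_3-\sE_3\sE_2),\\
K_1&=\sK_2^{-1},& E_1&=\sE_2,& F_1&=-h\sF_2,\\
K_2&=\sK_1\sK_2,& E_2&=(\sF_2\sF_1-q\sF_1\sF_2)K_2,&
F_2&=hL_2(\sE_1\sE_2-q^{-1}\sE_2\sE_1),\\
K_3&=\sK_0,& E_3&=\sF_0K_3,& F_3&=hL_3\sE_0.
\end{align*}
In the representation $\rho_x\circ\chi_u$ of Ref.~2, with matrix units $E_{st}$,
we get
\begin{gather*}
E_0=E_{42},\quad E_2=qE_{31},\quad E_1=E_{23}+xE_{41},\quad
E_3=-uq^{-1}(E_{14}+xE_{32}),\\
F_0=h(E_{24}-xE_{31}),\qquad F_2=hq^{-1}(E_{13}-xE_{42}).
\end{gather*}
The other generators do not depend on $x$. By (\ref{theta}), this module arises
from the one with $x=0$ by the single letter $(2,(1-q^{-2})x)$. Here $P_2=0$ and
$C_2=q$, so the shift is $x\mapsto qx$.

For generic spectral parameters, the intertwiner at $x=0$ is unique up to a
scalar. By Theorem~1 the same is true for every $x$. Hence the $R$-matrix of
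Ref.~2 for the vector representation is (\ref{Rw}) for this letter, up to $T$ and
a scalar. By (\ref{nat}), iterated to more factors, twisting commutes with
fusion. So the same holds for the fused matrices, for which $C_2=q^n$ and
(\ref{ybe}) becomes (\ref{old}).

(2) On the modules (\ref{fam}) we have $[F_1,F_3]=m_{21}$ and $L_1L_3=\la^2p$. So
the first two equations in (\ref{hub}) read
$$
[E_1,E_3]=\gamma_1(K_1K_3-1),\qquad [F_1,F_3]=\gamma_2(L_1L_3-1).
$$
The odd reflection at the node $2$, with twist $1+F_2\ot E_2$, turns the
generators of indices $1,2,3$ into those of Ref.~4. The central element $K_2L_2$
supplies the braiding factor, and the two equations become the constraints on the
central elements imposed there (see also Ref.~5, Section 2). These generators
determine the fundamental $R$-matrix up to a scalar.$^{4}$ That matrix is
therefore the case $n_1=n_2=1$ of the Corollary, up to the reflection twist, a
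change of basis and a scalar. By Theorem~3(b) it is a dynamical twist of the
Perk-Schultz matrix. For higher degrees we have not compared our matrix elements
with those of Ref.~6.

\bigskip\noindent
$^{1}$K.~Iohara and Y.~Koga, {\it Comment. Math. Helv.} {\bf 76}, 110 (2001).\\
$^{2}$H.~Yamane, {\it A central extension of $\Uq$ and $R$-matrices with a new
parameter}, arXiv:math/0304406.\\
$^{3}$J.~H.~H.~Perk and C.~L.~Schultz, {\it Phys. Lett. A} {\bf 84}, 407 (1981).\\
$^{4}$N.~Beisert and P.~Koroteev, {\it Quantum deformations of the
one-dimensional Hubbard model}, arXiv:0802.0777.\\
$^{5}$N.~Beisert, W.~Galleas and T.~Matsumoto, {\it J. Phys. A} {\bf 45}, 365206
(2012), arXiv:1102.5700.\\
$^{6}$M.~de Leeuw, T.~Matsumoto and V.~Regelskis, {\it The bound state S-matrix
of the deformed Hubbard chain}, arXiv:1109.1410.\\
$^{7}$N.~Beisert, M.~de Leeuw and P.~Nag, {\it Fusion for the one-dimensional
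Hubbard model}, arXiv:1503.04838.\\
$^{8}$N.~Beisert, M.~de Leeuw and R.~Hecht, {\it Maximally extended
${\rm sl}(2|2)$ as a quantum double}, arXiv:1602.04988.\\
$^{9}$N.~Beisert, E.~Im and H.~Malcha, {\it Multi-point affine bialgebras for
AdS/CFT integrability}, arXiv:2610.07170.\\
$^{10}$C.~De Concini, V.~G.~Kac and C.~Procesi, {\it J. Amer. Math. Soc.}
{\bf 5}, 151 (1992).\\
$^{11}$R.~Kashaev and N.~Reshetikhin, {\it Invariants of links with flat
connections in their complements II}, arXiv:math/0202212.\\
$^{12}$O.~Babelon, {\it Commun. Math. Phys.} {\bf 139}, 619 (1991).\\
$^{13}$N.~Andruskiewitsch, P.~Etingof and S.~Gelaki, {\it Michigan Math. J.}
{\bf 49}, 277 (2001).\\
$^{14}$T.~E.~Kouloukas and V.~G.~Papageorgiou, {\it Yang-Baxter maps with first
degree polynomial 2 by 2 Lax matrices}, arXiv:0903.1827.\\
$^{15}$H.~Yamane, {\it Publ. RIMS Kyoto Univ.} {\bf 35}, 321 (1999).\\
$^{16}$S.~M.~Khoroshkin and V.~N.~Tolstoy, {\it Twisting of quantum
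(super)algebras}, arXiv:hep-th/9404036.\\
$^{17}$J.~E.~Humphreys, {\it Linear Algebraic Groups} (Springer, New York,
1975).\\
$^{18}$P.~P.~Kulish, N.~Yu.~Reshetikhin and E.~K.~Sklyanin, {\it Lett. Math.
Phys.} {\bf 5}, 393 (1981); M.~Jimbo, {\it Lett. Math. Phys.} {\bf 11}, 247
(1986).\\
$^{19}$A.~Kuniba, M.~Okado and S.~Sergeev, {\it Tetrahedron equation and
generalized quantum groups}, arXiv:1503.08536.

\end{document}
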